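\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\def\P{{\rm P}}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}

\title{Exact median unbiased estimation in regular parametric models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For general parametric models, available methods remove median bias only approximately and one coordinate at a time, and their theory requires continuous data. We show that in every smooth regular model, continuous or discrete, an efficient estimator of the whole parameter vector can be made exactly median unbiased. The median is the geometric one, and exactness holds on any given compact set of parameter values for all sufficiently large sample sizes. With the Hellinger distance, the property is preserved by every reparameterization. No randomization is needed for continuous data, and the estimator asymptotically attains an information bound valid for all median unbiased estimators. We also obtain a simple, fully equivariant modification of the score equation. In the continuous case its solution is third-order median unbiased, and in logistic regression a finite solution always exists.
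\end{abstract}

\noindent
\emph{Some key words:} Geometric median; Hellinger distance; Information inequality; Lehmann unbiasedness; Modified score; Parameterization invariance; Randomization.

\section{Introduction}

Median unbiasedness is a natural requirement for a point estimator because, unlike mean unbiasedness, it does not depend on the scale on which a parameter is expressed (Brown, 1947; Lehmann, 1951). It can be met exactly in some special problems. These include one-parameter families with a monotone likelihood ratio or a similar stochastic ordering (Birnbaum, 1964; Zieli\'nski, 2003), canonical components of exponential families (Pfanzagl, 1979), and problems with a suitable symmetry (see e.g.\ Lee \& Jung, 2024). We know of no existence theorem for general regular models.

In such models the aim has been approximate centering. Pace \& Salvan (1999) use the zero of the modified signed likelihood root. Kenne Pagui et al.\ (2017) adjust the score in the manner of Firth (1993), so that each component of the estimator falls below its target with probability $1/2+O(n^{-3/2})$. Kosmidis et al.\ (2020) develop this method for generalized linear models, and Benussi et al.\ (2026) give an explicit correction of the same accuracy for any smooth scalar function of the parameter. These results rest on Edgeworth expansions and concern continuous data. They also treat one scalar at a time, and the vector estimator is equivariant only under transformations that act on each coordinate separately. Kenne Pagui et al.\ (2017, \S~3) raised the possibility of using a multivariate median instead, but found no workable way to do so.

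We show that the vector problem has an exact solution. In a smooth regular model, any uniformly asymptotically normal estimator can be changed by $o_p(n^{-1/2})$ so that its geometric median equals the true parameter value, with no remainder term. This holds on any given compact set once the sample size is large enough. The data may be discrete or dependent. When the median is defined by the Hellinger distance, the property holds in all parameterizations at once. The result covers models, such as logistic regression with a continuous covariate, in which neither mean unbiasedness nor useful componentwise median unbiasedness can be achieved exactly.

The exact estimator is a theoretical construction, and we do not study its numerical computation. Its leading term, however, is explicit. It is given by a modified score that involves only the second and third cumulants of the score, is equivariant under all reparameterizations, and reduces to that of Kenne Pagui et al.\ (2017) for a scalar parameter. We also show that exact centering of the vector is compatible with the third-order componentwise centering obtained by those authors. Proofs are in the Appendix.

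\section{Exact median unbiasedness for a vector parameter}

\subsection{Geometric median and regularity conditions}

Let the data $y$ have density $f_\theta(y)$ with respect to a $\sigma$-finite measure $\mu$, where $\theta$ ranges over an open set $\Theta\subseteq\R^p$. We write $\ell(\theta)$ for the log likelihood, $U$ for the score and $i(\theta)$ for Fisher information. All quantities may depend on $n$, the sample size or another index of information. Estimators take values in $\Theta$ and may be randomized.

We consider distances of the form
$$
\rho(t,\theta)=\|e(t)-e(\theta)\|\,,
$$
where $e$ maps $\Theta$ into a real Hilbert space. The choice $e(\theta)=\theta$ gives the Euclidean distance. For independent observations with densities $f_{1,\theta},\ldots,f_{n,\theta}$, the choice
\begin{equation}\label{hell}
e(\theta)=2n^{-1/2}\bigl(f_{1,\theta}^{1/2},\ldots,f_{n,\theta}^{1/2}\bigr)\,,
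\end{equation}
with components in $L^2$, gives the Hellinger distance. Let $e_a$ and $e_{ab}$ be partial derivatives of $e$, let $g$ be the matrix with entries $\langle e_a,e_b\rangle$, and let $g^{ab}$ be an entry of its inverse. Repeated indices are summed. For (\ref{hell}), $g=i(\theta)/n$.

An estimator $T$ is \emph{median unbiased} at $\theta$ if
\begin{equation}\label{def}
E_\theta\{\rho(T,\eta)-\rho(T,\theta)\}\geq 0\qquad\mbox{for all }\eta\in\Theta\,.
\end{equation}
This is unbiasedness in the sense of Lehmann (1951) for the loss $\rho$. It says that $\theta$ is a geometric median of the distribution of $T$ (Haldane, 1948). No moments are needed, since the integrand is bounded by $\rho(\eta,\theta)$. The Hellinger distance depends only on the distributions involved. Hence, with this distance, (\ref{def}) implies that $\omega(T)$ is median unbiased for $\omega(\theta)$ under any reparameterization $\omega$.

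With $\nabla$ denoting the gradient in $\theta$, and with the convention $\nabla\rho(\theta,\theta)=0$, we call
$$
b(\theta)=E_\theta\{\nabla\rho(T,\theta)\}
$$
the \emph{median bias} of $T$. For $p=1$ and the Euclidean distance, (\ref{def}) is ordinary median unbiasedness and $b(\theta)=\P_\theta(T<\theta)-\P_\theta(T>\theta)$.

In the following conditions, constants do not depend on $n$, and all bounds and limits are uniform for $\theta$ in any compact subset of $\Theta$.

\begin{condition}\label{c1}
The map $\theta\mapsto f_\theta$ into $L^1(\mu)$ is infinitely differentiable, and $\int|\partial^\alpha f_\theta|\,d\mu\leq C_\alpha n^{|\alpha|/2}$ for each multi-index $\alpha$.
\end{condition}

\begin{condition}\label{c2}
The map $e$ is infinitely differentiable, $\|\partial^\alpha e(\theta)\|\leq C_\alpha$ for $|\alpha|\geq1$, and $\rho(t,\theta)\geq c\min(|t-\theta|,1)$ for all $t\in\Theta$, with $c>0$.
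\end{condition}

\begin{condition}\label{c3}
There is a statistic $\hat\theta$ such that the bounded Lipschitz distance between the law of $n^{1/2}(\hat\theta-\theta)$ and $N_p\{0,\Sigma(\theta)\}$ tends to zero. The eigenvalues of $\Sigma(\theta)$ are bounded away from zero and infinity.
\end{condition}

Typically $\hat\theta$ is the maximum likelihood estimator, defined arbitrarily when the estimate is infinite. For independent observations, it is shown in the Appendix that Condition \ref{c1} holds if the maps $\theta\mapsto f_{j,\theta}^{1/2}$ into $L^2$ have derivatives of all orders, bounded uniformly in $j$. For the Hellinger distance, Condition \ref{c2} then asks only for nonsingular information and identifiability, in a uniform form.

\subsection{Existence}

\begin{theorem}\label{t1}
Assume Conditions \ref{c1}--\ref{c3}. Let $p\geq2$ and let $\Theta_0\subset\Theta$ be compact. There are $n_0$ and $c>0$ such that, for each $n\geq n_0$, some estimator $T$ satisfies
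\begin{equation}\label{main}
E_\theta\{\rho(T,\eta)-\rho(T,\theta)\}\geq c\min\bigl(n^{1/2}|\eta-\theta|^2,\ |\eta-\theta|,\ 1\bigr)
\end{equation}
for all $\theta\in\Theta_0$ and $\eta\in\Theta$. In particular, $T$ is exactly median unbiased on $\Theta_0$ and its median is unique. Moreover, $T$ takes values in a fixed compact subset of $\Theta$, and $T-\hat\theta=o_p(n^{-1/2})$ uniformly on $\Theta_0$. If $\mu$ has no atoms, $T$ can be taken to be nonrandomized.

For $p=1$ and the Euclidean distance the same holds, with (\ref{main}) replaced by $\P_\theta(T\leq\theta)=\P_\theta(T\geq\theta)=1/2$.
\end{theorem}

Thus $T$ is efficient whenever $\hat\theta$ is. By letting $\Theta_0$ grow slowly with $n$, one obtains a single sequence of estimators that is eventually exact on every compact set. Exactness on all of $\Theta$ is impossible in general: for a binomial observation with log odds $\theta$, every finite estimator has $\P_\theta(T<\theta)\to1$ as $\theta\to\infty$. We do not give an explicit value for $n_0$.

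The idea of the proof is easiest to see for the Euclidean distance. Let $T$ have conditional density $k(y,t)$ given the data, and call $\int|t-\theta|k(y,t)\,dt$ its potential. The equation $b(\theta)=0$ says that the gradient of the potential is an unbiased estimating function. The density can be recovered from its potential by applying the power $(p+1)/2$ of the Laplacian, a fact known from the theory of geometric quantiles (Koltchinskii, 1997; Konen, 2022). We may therefore add any small, smooth and localized function to the potential, provided the tails of $k$ are heavy enough for the new density to remain nonnegative.

We add $\lambda(\theta)^\T W(y,\theta)$, where $W$ is an unbiased estimating function. The median bias then changes by $E_\theta(\nabla W^\T)\lambda(\theta)$, which contains no derivative of $\lambda$. So the bias can be cancelled by solving $p$ linear equations at each $\theta$. This freedom is absent for the mean, whose potential is quadratic in $\theta$, and for componentwise medians, whose potential is a sum of functions of single coordinates.

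\begin{example}\label{logit}
Logistic regression.
Let $y_1,\ldots,y_n$ be independent binary responses with log odds $x_j\theta$. Suppose that the rows $x_j$ are bounded and that the eigenvalues of $n^{-1}\sum_j x_j^\T x_j$ are bounded away from zero. Conditions \ref{c1}--\ref{c3} then hold for the maximum likelihood estimator, with either the Euclidean or the Hellinger distance. Theorem \ref{t1} gives a finite, efficient and exactly median unbiased estimator.

For well-known reasons, the other two notions of unbiasedness cannot be achieved. The expectation of any integrable estimator is a bounded analytic function on $\R^p$, so it cannot equal $\theta$ on an open set. Next, let $p=2$ and suppose that the $2^n$ values of $\sum_j x_{j2}y_j$ are distinct, as happens with a continuous covariate. Let $T_1$ be median unbiased for $\theta_1$ on an open rectangle $I_1\times I_2$. For all but countably many $\theta_1\in I_1$,
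$$
\sum_y\{\P(T_1\leq\theta_1\mid y)-1/2\}\exp\Bigl(\theta_1\sum_jx_{j1}y_j+\theta_2\sum_jx_{j2}y_j\Bigr)=0\,,\qquad\theta_2\in I_2\,.
$$
The exponentials are linearly independent functions of $\theta_2$, so each coefficient vanishes. Whatever the data, $T_1$ therefore falls on each side of $I_1$ with probability $1/2$ and never inside it.
\end{example}

\subsection{An information bound}

\begin{theorem}\label{t2}
Assume Conditions \ref{c1} and \ref{c2}, and let $T$ be any estimator that is median unbiased throughout a neighbourhood of $\theta$. Then $\P_\theta(T=\theta)=0$ and $b(\theta)=0$. If $p\geq2$, then also
\begin{equation}\label{bound}
(p-1)\,E_\theta\{1/\rho(T,\theta)\}\leq E_\theta\{(U^\T g^{-1}U)^{1/2}\}+\|g^{ab}e_{ab}\|\,.
\end{equation}
\end{theorem}

The first statement shows that the randomization in Theorem \ref{t1} cannot be avoided with discrete data. Inequality (\ref{bound}) is of the same kind as the Cram\'er--Rao analogues of Sung (1988) and So (1994), and is likewise obtained by differentiating the unbiasedness equation. Its interest here is that it is asymptotically attained.

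Indeed, consider a random sample and the Hellinger distance, and let $N\sim N_p(0,I)$. The right-hand side of (\ref{bound}) is $n^{1/2}\{E|N|+o(1)\}$, and $E|N|=(p-1)E(1/|N|)$. Hence every sequence of median unbiased estimators satisfies
\begin{equation}\label{abound}
\limsup_{n\to\infty}E_\theta\bigl[\{n^{1/2}\rho(T,\theta)\}^{-1}\bigr]\leq E(1/|N|)\,.
\end{equation}
By Fatou's lemma, no limit law of $n^{1/2}\rho(T,\theta)$ can be strictly stochastically smaller than that of $|N|$. Superefficiency in this sense is thus excluded at every point, as Pfanzagl (1970) found for a scalar parameter. If $\hat\theta$ is efficient, the estimator of Theorem \ref{t1} has limit law $|N|$, and so gives equality in (\ref{abound}) in the interior of $\Theta_0$.

\section{Equivariant median modified score}

Let $U_a$ and $U_{ab}$ be first and second derivatives of $\ell(\theta)$, let $i^{ab}$ be an entry of $i(\theta)^{-1}$, and put $\nu_{a,b,c}=E_\theta(U_aU_bU_c)$ and $\nu_{a,bc}=E_\theta(U_aU_{bc})$. Define the modified score
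\begin{equation}\label{score}
\tilde U_a=U_a+c_p\,i^{bc}\nu_{a,b,c}\,,\qquad c_p=\frac{p+1}{4(p+2)}\,,
\end{equation}
and let $\tilde\theta$ be the consistent solution of $\tilde U(\theta)=0$. Since $\nu_{a,b,c}$ and $i^{bc}$ are tensors, $\tilde U$ transforms in the same way as $U$. Its zeros are therefore equivariant under every smooth reparameterization. For $p=1$ we have $c_p=1/6$, and (\ref{score}) is formula (1) of Kenne Pagui et al.\ (2017). The vector $i^{bc}\nu_{a,b,c}$ is familiar from geometric treatments of mean bias (Amari, 1985; Hirose \& Mano, 2020).

To describe the accuracy of $\tilde\theta$, we consider a random sample and make the assumption customary in the continuous case. See Bhattacharya \& Ghosh (1978) for the theory of such expansions.

\begin{condition}\label{c4}
The formal Edgeworth expansion of $\tilde\theta$ is valid. That is, for each $J$, the distribution function of $n^{1/2}(\tilde\theta-\theta)$ differs by $O(n^{-(J+1)/2})$ from the one with density
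$$
\psi(z;\theta)=\phi(z;g^{-1})\Bigl\{1+\sum_{j=1}^Jn^{-j/2}q_j(z;\theta)\Bigr\}\,,
$$
uniformly in $z$ and for $\theta$ in compact sets. Here $\phi(\cdot\,;g^{-1})$ is the $N_p(0,g^{-1})$ density, and the Edgeworth polynomial $q_j$ has the parity of $j$ and coefficients that are smooth in $\theta$.
\end{condition}

\begin{theorem}\label{t3}
For a random sample, $p\geq2$ and the Hellinger distance, assume Conditions \ref{c1}, \ref{c2} and \ref{c4}, and take $\hat\theta=\tilde\theta$ in Theorem \ref{t1}. The following hold uniformly on $\Theta_0$.
\begin{itemize}
\item[(a)] The median bias of $\tilde\theta$ is $O(n^{-3/2})$.
\item[(b)] For any $r>0$, a randomized estimator $T$ as in Theorem \ref{t1} can be chosen so that $\P_\theta(|T-\tilde\theta|>n^{-r})=O(n^{-3/2})$.
\item[(c)] Alternatively, it can be chosen so that $\P_\theta(T_a\leq\theta_a)=1/2+O(n^{-3/2})$ for $a=1,\ldots,p$.
\end{itemize}
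\end{theorem}

Part (b) says that $\tilde\theta$ is numerically indistinguishable from an exactly median unbiased estimator, except with probability $O(n^{-3/2})$. It does not say that the components of $\tilde\theta$ are third-order median unbiased, and in general they are not. Part (c) shows that this componentwise property, in any one chosen parameterization, can be had together with exact centering of the vector.

\begin{example}
Normal distribution.
For a random sample with unknown mean and standard deviation $\sigma$, the vector $i^{bc}\nu_{a,b,c}$ has components $0$ and $6/\sigma$, and $c_2=3/16$. Thus (\ref{score}) gives the sample mean $\bar y$ and $\tilde\sigma^2=\sum_j(y_j-\bar y)^2/(n-9/8)$. The same fitted distribution results from the canonical parameterization, from a pair of quantiles, or from any other parameterization.
\end{example}

\begin{example}
Exponential families and logistic regression (continued).
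In a full exponential family with canonical parameter $\theta$, we have $\nu_{a,b,c}=\partial i_{bc}/\partial\theta_a$. Then (\ref{score}) is the gradient of
$$
\tilde\ell(\theta)=\ell(\theta)+c_p\log\det i(\theta)\,.
$$
The coefficient $c_p$ increases from $1/6$ towards $1/4$, whereas Firth's (1993) method uses $1/2$. For a multinomial with $k$ cells, the effect is to add $k/\{4(k+1)\}$ to each count.

In logistic regression with a full rank design matrix $X$ and success probabilities $\pi_j$, the Cauchy--Binet formula gives $\det i(\theta)=\sum_S\det(X_S)^2\prod_{j\in S}\pi_j(1-\pi_j)$, where $S$ runs over sets of $p$ rows. Every term tends to zero as $|\theta|\to\infty$, while $\ell(\theta)\leq0$. So $\tilde\ell$ has a finite maximizer, as Kosmidis \& Firth (2021) showed for any positive coefficient. The equation $\tilde U(\theta)=0$ therefore has a finite solution for every data set, separated or not.
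\end{example}

\appendix
\section*{Appendix}

{\it Notation and preliminary bounds}. Put $\delta=n^{-1/2}$ and $m=2p+2$, and take $n$ large. Positive constants $c$ and $C$ may change from line to line, but do not depend on $n$, $y$ or $\theta$. Fix bounded open sets $\Theta_1,\ldots,\Theta_4$ with $\bar\Theta_j\subset\Theta_{j+1}$ for $j=0,\ldots,3$ and $\bar\Theta_4\subset\Theta$. Let $\check\theta$ equal $\hat\theta$ when $\hat\theta\in\Theta_3$, and a fixed point of $\Theta_3$ otherwise. Condition \ref{c3} holds for $\check\theta$ uniformly on $\Theta_2$.

We use three kinds of smooth auxiliary functions. The function $\zeta_j$ takes values in $[0,1]$, has compact support in $\Theta_{j+1}$ and equals one near $\bar\Theta_j$. The function $\chi$ is even, takes values in $[0,1]$, equals one for $|z|\leq1/2$ and zero for $|z|\geq1$, and has gradient bounded by 3. Finally, $w_1$ is an even probability density that is positive exactly on the open unit ball, and $w_s(v)=s^{-p}w_1(v/s)$.

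For a function $\beta$ of $\theta$, write
$$
[\beta]_j=\max_{|\alpha|\leq j}\ \delta^{|\alpha|}\sup_{\Theta_1}|\partial^\alpha\beta|\,,
$$
and let $[\beta]_j'$ be the same quantity with $\Theta_2$ in place of $\Theta_1$. The usual interpolation inequalities, applied on balls of radius $\delta$, give
\begin{equation}\label{interp}
[\beta]_j\leq C\bigl([\beta]_0'\,[\beta]_{2j}'\bigr)^{1/2},\qquad
[\beta]_j\leq C\Bigl([\beta]_0'+\delta^j\max_{|\alpha|=j}\sup_{\Theta_2}|\partial^\alpha\beta|\Bigr)\,.
\end{equation}

On $\Theta_4\times\Theta_4$ we can write
\begin{equation}\label{M}
\rho(t,\theta)^2=(t-\theta)^\T M(t,\theta)(t-\theta)\,,\qquad M(\theta,\theta)=g(\theta)\,,
\end{equation}
where the symmetric matrix $M$ is defined on $\R^{2p}$, is uniformly positive definite and has bounded derivatives of all orders. Near the diagonal, take the Gram matrix of the vectors $\int_0^1e_a\{\theta+s(t-\theta)\}\,ds$. Away from the diagonal take $\rho^2|t-\theta|^{-2}I$, and away from $\bar\Theta_4\times\bar\Theta_4$ take $I$. A partition of unity combines these choices, and Condition \ref{c2} gives the bounds. It follows from (\ref{M}) that
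\begin{equation}\label{grad}
\nabla\rho(\theta+z,\theta)=-gz/(z^\T gz)^{1/2}+O(|z|)\,,
\end{equation}
where the gradient is in the second argument. It also follows that the left-hand side and all its $\theta$-derivatives at fixed $z\neq0$ are bounded.

Define $Ah(\theta)=\int\rho(t,\theta)h(t)\,dt$. Let $\K$ be the set of conditional densities $k(y,t)$ that vanish for $t$ outside a compact subset of $\Theta_4$ and are smooth in $t$, with each derivative bounded uniformly in $y$ for the given $n$. The median bias of the corresponding estimator is $b_k(\theta)=E_\theta\{\nabla Ak(Y,\cdot)(\theta)\}$. This is linear in $k$, and we use the same notation for signed functions $h(y,t)$. Since $\nabla Ah(\theta)=\int\nabla\rho(\theta+z,\theta)h(\theta+z)\,dz$, Leibniz's rule and Condition \ref{c1} give
\begin{equation}\label{smooth}
[b_h]_j'\leq C_j\sup_y\max_{|\alpha|\leq j}\ \delta^{|\alpha|}\int|\partial_t^\alpha h(y,t)|\,dt\,.
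\end{equation}

\begin{lemma}\label{l1}
Let $w$ be a fixed, smooth and even probability density on $\R^p$ with integrable derivatives of all orders. If $k(y,t)\propto\zeta_3(t)\,w\{(t-\check\theta)/\delta\}$, then $[b_k]_m\to0$.
\end{lemma}

\begin{proof}
The normalizing integral is $\delta^p\{1+o(1)\}$ uniformly in $y$, so (\ref{smooth}) gives $[b_k]'_{2m}\leq C$. The conditional law of $(T-\check\theta)/\delta$ tends to $w$ in total variation, uniformly in $y$. By (\ref{grad}) and tightness,
$$
b_k(\theta)=-E_\theta H\{(\check\theta-\theta)/\delta\}+o(1)\,,\qquad H(z)=\int\frac{gv}{(v^\T gv)^{1/2}}\,w(v-z)\,dv\,.
$$
The function $H$ is odd, and is bounded and Lipschitz uniformly in $\theta$ and $n$. Condition \ref{c3} gives $[b_k]'_0\to0$, and (\ref{interp}) completes the proof.
\end{proof}

The next lemma inverts $A$ up to a smoothing operator.

\begin{lemma}\label{l2}
There is a continuous linear map $Q:C_c^\infty(\Theta_1)\to C_c^\infty(\Theta_2)$ such that
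$$
\int QG(t)\,dt=0\,,\qquad AQG=G+SG\quad\mbox{on }\Theta_1\,,
$$
where $S$ is an integral operator whose kernel $S(\theta,s)$ is bounded on $\Theta_1\times\Theta_1$ together with each of its $\theta$-derivatives, uniformly in $n$. If $G$ is supported in a ball of radius $R\delta$ about $x\in\Theta_3$ and $[G]_m\leq\delta$, then
\begin{equation}\label{tail}
|QG(t)|\leq C_R\,\delta^{-p}(1+|t-x|/\delta)^{-2p-1}\,.
\end{equation}
\end{lemma}

\begin{proof}
We use standard facts about pseudodifferential operators (Stein, 1993, Ch.~VI; Taylor, 2011, Ch.~7). A function $a(\theta,t,\xi)$ has order $d$ if $|\partial_\xi^\alpha\partial_{\theta,t}^\gamma a|\leq C_{\alpha\gamma}(1+|\xi|)^{d-|\alpha|}$ for all $\alpha$ and $\gamma$. Suppose that $a$ has order $-p-1$ and that $|a(\theta,\theta,\xi)|\geq c|\xi|^{-p-1}$ for $|\xi|\geq1$. Then the operator $A_0$ with kernel $(2\pi)^{-p}\int\exp\{{\rm i}(\theta-t)^\T\xi\}\,a\,d\xi$ has a parametrix
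$$
BG(t)=(2\pi)^{-p}\int\exp({\rm i}t^\T\xi)\,a^\dagger(t,\xi)\,\hat G(\xi)\,d\xi\,,
$$
where $a^\dagger$ has order $p+1$, $\hat G$ is the Fourier transform of $G$, and the kernel of $A_0B-I$ has bounded derivatives of all orders. The operators $A_0$ and $B$, and their transposes, are continuous on the Schwartz space. Off the diagonal, the kernel of $B$ is smooth and satisfies
\begin{equation}\label{kernel}
|\partial_t^\gamma B(t,s)|\leq C_{\gamma j}|t-s|^{-2p-1-|\gamma|-j}\,,\qquad j\geq0\,.
\end{equation}
The constants in these conclusions depend only on those in the hypotheses.

For $\xi\neq0$, the Fourier transform of $|z|$ is $\gamma_p|\xi|^{-p-1}$, where $\gamma_p=-2^p\pi^{(p-1)/2}\Gamma\{(p+1)/2\}\neq0$. With $M=M(t,\theta)$, take
$$
a(\theta,t,\xi)=\gamma_p\{1-\chi(\xi)\}(\det M)^{-1/2}(\xi^\T M^{-1}\xi)^{-(p+1)/2}\,,
$$
which satisfies the hypotheses uniformly in $n$. Let $\chi^\vee$ be the inverse Fourier transform of $\chi$. By (\ref{M}), the kernel of $A-A_0$ on $\Theta_4\times\Theta_4$ is
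$$
(\det M)^{-1/2}\int|v|\,\chi^\vee(\theta-t-M^{-1/2}v)\,dv\,,
$$
which has bounded derivatives of all orders. Since $A_0$ is real, we may take $B$ to be real. For $G\in C_c^\infty(\Theta_1)$,
$$
A(\zeta_1BG)=G+(A_0B-I)G-A_0\{(1-\zeta_1)BG\}+(A-A_0)(\zeta_1BG)\,.
$$
Each of the last three terms has the form required of $SG$. For the second of them, (\ref{kernel}) shows that $(1-\zeta_1)B(\cdot,s)$ is bounded in the Schwartz space for $s\in\Theta_1$. For the third, apply the transpose of $B$ to the smooth, compactly supported kernel of $(A-A_0)\zeta_1$. Now put
$$
QG=\zeta_1BG-\zeta_1\,\frac{\int\zeta_1BG}{\int\zeta_1}\,.
$$
Here $\int\zeta_1BG=\int(B^\T\zeta_1)G$ and $A\zeta_1$ is smooth, so the first assertion follows.

For (\ref{tail}), the assumptions on $G$ give $\int|G|\leq C\delta^{p+1}$ and $|\hat G(\xi)|\leq C\delta^{p+1}(1+\delta|\xi|)^{-m}$. Hence
$$
|BG(t)|\leq C\int(1+|\xi|)^{p+1}|\hat G(\xi)|\,d\xi\leq C\delta^{-p}
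$$
for all $t$. When $|t-x|\geq2R\delta$, (\ref{kernel}) gives $|BG(t)|\leq C\delta^{p+1}|t-x|^{-2p-1}$. The second term of $QG$ is $O(\delta^{p+1})$ and has bounded support, so it too satisfies (\ref{tail}).
\end{proof}

The central step is that every small vector field is the median bias of some estimator.

\begin{lemma}\label{l3}
There is $c_0>0$ such that, for all large $n$ and every smooth $\beta:\Theta_1\to\R^p$ with $[\beta]_m\leq c_0$, some $k\in\K$ has $b_k=\beta$ on $\Theta_0$.
\end{lemma}

\begin{proof}
We first construct a localized unbiased estimating function. With $Z=(\theta-\check\theta)/\delta$, choose $R$ so that $\P_\theta(|Z|>R/2)\leq1/10$ on $\Theta_2$ for large $n$. Put
$$
W(y,\theta)=\chi(Z/R)\{Z-\bar z(\theta)\}\,,\qquad\bar z(\theta)=\frac{E_\theta\{\chi(Z/R)Z\}}{E_\theta\{\chi(Z/R)\}}\,.
$$
Then $E_\theta(W)=0$, and $W$ vanishes for $|\theta-\check\theta|\geq R\delta$. By Condition \ref{c1}, $[\bar z]'_j$ and $[W(y,\cdot)]_j$ are bounded for every $j$. Condition \ref{c3} gives $[\bar z]'_0\to0$, so $[\bar z]_1\to0$ by (\ref{interp}). Consequently, on $\Theta_1$,
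$$
D(\theta)=\delta E_\theta(\nabla W^\T)=E_\theta\{\chi(Z/R)I+(\nabla\chi)(Z/R)Z^\T/R\}+o(1)
$$
is within $4/10+o(1)$ of the identity in operator norm. Since $[D]_m\leq C$, we obtain $[D^{-1}]_m\leq C$.

Next, let $k_*$ be the density in Lemma \ref{l1} with $w(v)\propto(1+|v|^2)^{-p-1/2}$, and let $b_*$ be its median bias. Then $[b_*]_m\to0$ and
\begin{equation}\label{reserve}
k_*(y,t)\geq c\,\delta^{-p}(1+|t-\check\theta|/\delta)^{-2p-1}\,,\qquad t\in\Theta_2\,.
\end{equation}

For a continuous vector field $\lambda$ vanishing outside the support of $\zeta_0$, define
$$
G_\lambda(y,\theta)=\delta\lambda(\theta)^\T W(y,\theta)\,,\qquad L\lambda(\theta)=E_\theta\{\nabla SG_\lambda(Y,\cdot)(\theta)\}\,.
$$
We have $\int|G_\lambda(y,s)|\,ds\leq C\delta^{p+1}[\lambda]_0$. By Lemma \ref{l2} and Condition \ref{c1}, $L\lambda$ is therefore smooth and $[L\lambda]_m\leq C\delta^{p+1}[\lambda]_0$. For large $n$, the right-hand side of
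\begin{equation}\label{fixed}
\lambda=\zeta_0D^{-1}(\beta-b_*-L\lambda)
\end{equation}
is thus a contraction in the supremum norm, and (\ref{fixed}) has a solution. The equation itself shows that this solution is smooth and that $[\lambda]_m\leq C[\beta-b_*]_m$.

Put $h(y,\cdot)=QG_\lambda(y,\cdot)$. Because $E_\theta(W)=0$, we have $E_\theta(\nabla G_\lambda)=D\lambda$. Hence, on $\Theta_0$,
$$
b_h=D\lambda+L\lambda=\beta-b_*\,.
$$
By (\ref{tail}) and (\ref{reserve}), $|h|\leq C_0[\beta-b_*]_m\,k_*$ for some constant $C_0$. Take $c_0=1/(2C_0)$ and $n$ so large that $[b_*]_m\leq c_0$. Then $k=k_*+h$ is nonnegative and integrates to one, so it belongs to $\K$, and $b_k=\beta$ on $\Theta_0$.
\end{proof}

For an estimator $T$ and a statistic $\tau$, let
$$
d(T,\tau)=\sup_{\theta\in\Theta_0}E_\theta\{\min(1,|T-\tau|/\delta)\}\,.
$$
We also write $d(k,\tau)$ when $T$ has conditional density $k$.

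\begin{lemma}\label{l4}
Let $p\geq2$. There are $d_0>0$ and $c>0$ such that, for all large $n$, (\ref{main}) holds for every $k\in\K$ with $b_k=0$ on $\Theta_0$ and $d(k,\check\theta)\leq d_0$.
\end{lemma}

\begin{proof}
Let $\Delta=\eta-\theta\neq0$. Let $\mathcal E$ be the event that $|T-\theta|\leq R_1\delta$ and that $T-\theta$ is at distance at least $\delta/R_1$ from the line spanned by $\Delta$. Since $p\geq2$ and the normal law in Condition \ref{c3} is nondegenerate, we can choose $R_1$ large and then $d_0$ small so that $\P_\theta(\mathcal E)\geq3/4$ for all large $n$, all $\theta\in\Theta_0$ and all $\Delta$.

By the triangle inequality, $\rho(T,\eta)-\rho(T,\theta)$ is at least $\rho(\eta,\theta)-C\delta$ on $\mathcal E$, and is always at least $-\rho(\eta,\theta)$. Its expectation is therefore at least $\rho(\eta,\theta)/2-C\delta$. With Condition \ref{c2}, this gives (\ref{main}) when $|\Delta|\geq C_1\delta$, for a large constant $C_1$.

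Suppose now that $|\Delta|<C_1\delta$. Put $\Psi=e(\theta)-e(T)$ and $v=e_a(\theta)\Delta_a$, and let $v_\perp$ be the component of $v$ orthogonal to $\Psi$. Then $\rho(T,\eta)\geq\|\Psi+v\|-C|\Delta|^2$, and Pythagoras' theorem gives
$$
\|\Psi+v\|-\|\Psi\|-\frac{\langle\Psi,v\rangle}{\|\Psi\|}\geq\frac{\|v_\perp\|^2}{2(\|\Psi\|+\|v\|)}\,.
$$
The ratio on the left has expectation $b_k(\theta)^\T\Delta=0$. On $\mathcal E$ we have $\Psi=-e_a(\theta)(T-\theta)_a+O(\delta^2)$, so the angle between $\Psi$ and the line spanned by $v$ is bounded away from zero. The right-hand side is then at least $c|\Delta|^2/\delta$. Thus the left-hand side of (\ref{main}) is at least $c|\Delta|^2/\delta-C|\Delta|^2$, which proves the result for large $n$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{t1}, randomized case}. Let $k_0(y,t)=w_{\sigma\delta}(t-\check\theta)$. For each fixed $\sigma>0$, Lemma \ref{l1} gives $[b_{k_0}]_m\to0$. The same therefore holds along some sequence $\sigma=\sigma_n\to0$. Put
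\begin{equation}\label{mix}
\varepsilon=[b_{k_0}]_m/c_0+\delta^3\,,\qquad k=(1-\varepsilon)k_0+\varepsilon k_1\,,
\end{equation}
where $k_1$ is given by Lemma \ref{l3} with $\beta=-(1-\varepsilon)b_{k_0}/\varepsilon$. Then $b_k=0$ on $\Theta_0$ and $d(k,\check\theta)\leq\sigma_n+\varepsilon\to0$. For $p\geq2$, Lemma \ref{l4} gives (\ref{main}). For $p=1$, the equation $b_k=0$ is the required statement, because $T$ has a density.

\medskip\noindent
{\it Proof of Theorem \ref{t1}, nonrandomized case}. We use the theorem of Dvoretzky et al.\ (1951). If $\mu$ has no atoms and $\pi_l(y)$ are finitely many nonnegative measurable weights summing to one, then for any finite set of functions $u\in L^1(\mu)$ there is a measurable partition $\{E_l\}$ with $\int_{E_l}u\,d\mu=\int\pi_lu\,d\mu$ for all $u$ and $l$. This preserves only finitely many constraints, so we alternate it with Lemma \ref{l3}.

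Fix $n$. Let $k\in\K$ have $b_k=0$ on $\Theta_0$, let $\tau$ be a statistic and let $0<\gamma<1$. We claim that there are a statistic $\tau'$ with values in $\Theta_4$ and a density $k'\in\K$ such that
\begin{equation}\label{step}
b_{k'}=0\ \mbox{ on }\Theta_0\,,\qquad d(\tau',\tau)\leq d(k,\tau)+\gamma\,,\qquad d(k',\tau')\leq\gamma\,.
\end{equation}
Partition the support of $k$ into finitely many cells, choose a point $t_l$ in each, and let $\pi_l(y)$ be the mass of the $l$th cell under $k(y,\cdot)$. Take $s\leq\gamma\delta/2$ small, and then the cells small. The derivatives up to order $m$ of $\bar k(y,t)=\sum_l\pi_l(y)w_s(t-t_l)$ are then uniformly close to those of $k$. By (\ref{smooth}), we can arrange that $[b_{\bar k}-b_k]_m\leq c_0\gamma/4$ and that the cells have diameter at most $\gamma\delta/2$.

With $s$ and the $t_l$ now fixed, the functions $\partial^\alpha f_\theta$ and $f_\theta\min(1,|t_l-\tau|/\delta)$, for $\theta\in\bar\Theta_1$, $|\alpha|\leq m$ and all $l$, form a compact subset of $L^1(\mu)$. Apply the quoted theorem to a finite net in this set. Put $\tau'=t_l$ on $E_l$ and $k''(y,t)=w_s\{t-\tau'(y)\}$. Then
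$$
b_{k''}(\theta)-b_{\bar k}(\theta)=\sum_l\nabla A\{w_s(\cdot-t_l)\}(\theta)\int(1_{E_l}-\pi_l)f_\theta\,d\mu\,.
$$
A sufficiently fine net therefore gives $[b_{k''}-b_k]_m\leq c_0\gamma/2$, as well as the second relation in (\ref{step}). Let $k_1$ be given by Lemma \ref{l3} with $\beta=-(2/\gamma-1)(b_{k''}-b_k)$. Then $k'=(1-\gamma/2)k''+(\gamma/2)k_1$ satisfies the other two relations, and the claim is proved.

Start from $k$ in (\ref{mix}) and $\tau=\check\theta$, and apply (\ref{step}) repeatedly with $\gamma_j=2^{-j}/n$, $j\geq1$. The resulting pairs $(k^{(j)},\tau_j)$ satisfy
$$
d(\tau_{j+1},\tau_j)\leq\gamma_j+\gamma_{j+1}\,,\qquad d(k^{(j)},\check\theta)\leq d(k,\check\theta)+2/n\,.
$$
Hence $\tau_j$ converges almost surely under each $\theta\in\Theta_0$. Let $T(y)$ be the limit where it exists, and $\check\theta$ elsewhere. The estimators with densities $k^{(j)}$ converge to $T$ in probability, so $d(T,\check\theta)\leq d(k,\check\theta)+2/n$. For $p\geq2$, each of them satisfies (\ref{main}) with the constant of Lemma \ref{l4}, and by bounded convergence so does $T$. For $p=1$, (\ref{def}) passes to the limit in the same way. Enlarging $\Theta_0$ at the outset and using Theorem \ref{t2}, we obtain $\P_\theta(T=\theta)=0$, which completes the proof.

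\medskip\noindent
{\it Proof of Theorem \ref{t2}}. Here $n$ is fixed. On a ball about $\theta$, the function $\eta\mapsto\rho(t,\eta)+C|\eta|^2$ is convex for all $t$ if $C$ is large. Indeed, it is the supremum over unit vectors $u$ of the convex functions $\langle u,e(\eta)-e(t)\rangle+C|\eta|^2$.

Fix $v\neq0$ in $\R^p$. For small $s>0$, (\ref{def}) gives $E_{\theta\pm sv}\{\rho(T,\theta\pm sv)-\rho(T,\theta)\}\leq0$. The integrand is $O(s)$, so replacing $E_{\theta\pm sv}$ by $E_\theta$ causes an error $O(s^2)$. Adding the two inequalities gives
$$
E_\theta\{\rho(T,\theta+sv)+\rho(T,\theta-sv)-2\rho(T,\theta)\}\leq O(s^2)\,.
$$
This integrand is at least $cs$ when $T=\theta$, and is always at least $-Cs^2$. Hence $\P_\theta(T=\theta)=0$. The left-hand side of (\ref{def}) is then differentiable at $\eta=\theta$, and $b(\theta)=0$. The same holds at all nearby parameter values.

Let $\partial_v$ denote differentiation in $\theta$ along $v$. Let $s\to0$ through values for which $\P_\theta(T=\theta+sv)=0$. From $b(\theta+sv)=b(\theta)=0$ and Condition \ref{c1},
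$$
E_\theta\Bigl\{\frac{\partial_v\rho(T,\theta+sv)-\partial_v\rho(T,\theta)}{s}\Bigr\}=-E_\theta\{\partial_v\rho(T,\theta)\,v^\T U\}+o(1)\,.
$$
By the convexity above, the difference quotient is bounded below. Fatou's lemma gives $E_\theta(\partial_v^2\rho)\leq-E_\theta(\partial_v\rho\;v^\T U)$. With $u=\{e(\theta)-e(T)\}/\rho$,
$$
\partial_v\rho=\langle u,\partial_ve\rangle\,,\qquad
\partial_v^2\rho=\frac{\|\partial_ve\|^2-(\partial_v\rho)^2}{\rho}+\langle u,\partial_v^2e\rangle\,.
$$
Now sum over a $g$-orthonormal basis of vectors $v$. Bessel's inequality gives $\sum_v(\partial_v\rho)^2\leq1$, while $\sum_v(v^\T U)^2=U^\T g^{-1}U$ and $\sum_v\partial_v^2e=g^{ab}e_{ab}$. The Cauchy--Schwarz inequality then yields (\ref{bound}).

\medskip\noindent
{\it Proof of Theorem \ref{t3}}. To treat both kinds of bias together, let $F(t,\theta)\in\R^{2p}$ consist of $\nabla\rho(t,\theta)$ followed by the signs of $\theta_a-t_a$. Consider densities of the form
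$$
k_0(y,t)=\delta^{-p}w\{(t-\check\theta)/\delta,\check\theta\}\,.
$$
Here $w(v,x)$ is a probability density in $v$ on the unit ball, each of its derivatives is bounded by a power of $n$, and $\int|\partial_x^\alpha w|\,dv\leq C_\alpha$. For a small fixed $r_0>0$, put
$$
\bar F(\theta)=\iint F\{\theta+\delta(z+v),\theta\}\,w(v,\theta+\delta z)\,\chi(\delta z/r_0)\,\psi(z;\theta)\,dz\,dv\,,
$$
and let $\bar b$ consist of the first $p$ components of $\bar F$.

The conditional expectation of $F(T,\theta)$ given the data is a bounded function of $\check\theta$, with derivatives bounded by powers of $n$. Multiply it by $\chi\{(\check\theta-\theta)/r_0\}$ and integrate by parts against the distribution functions in Condition \ref{c4}. For $J$ large, this shows that $E_\theta F(T,\theta)-\bar F(\theta)$ is smaller than any prescribed power of $\delta$, uniformly on $\Theta_2$. All $\theta$-derivatives of $\bar F$ are bounded, and by (\ref{smooth}) $[b_{k_0}]'_{2m}$ is bounded by a fixed power of $n$. Apply the first inequality in (\ref{interp}) to $b_{k_0}-\bar b$ and the second to $\bar b$. For $J$ large we obtain
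\begin{equation}\label{reduce}
E_\theta F(T,\theta)=\bar F(\theta)+O(\delta^3)\,,\qquad[b_{k_0}]_m\leq C([\bar b]_0'+\delta^3)\,.
\end{equation}

Taylor expansion of $e$ gives
$$
F(\theta+\delta z,\theta)=F_0(z)+\delta F_1(z)+\delta^2F_2(z)+O(\delta^3|z|^3)\,,
$$
where $F_j$ is positively homogeneous of degree $j$ and smooth in $\theta$, the functions $F_0$ and $F_2$ are odd, and $F_1$ is even. First take $w=w_\sigma$ with $\sigma=n^{-r}$, where we may suppose that $r\geq3$. The convolution with $w_\sigma$ changes $\bar F$ by $O(\sigma)$. The terms of order $1$ and $\delta^2$ vanish by parity, so
\begin{equation}\label{expand}
\bar F=\delta\beta+O(\delta^3)\,,\qquad\beta(\theta)=\int(F_0q_1+F_1)\,\phi(z;g^{-1})\,dz\,.
\end{equation}

We show that the first $p$ components of $\beta$ vanish. At a given $\theta$, change coordinates linearly so that $g=I$, and let the $\nu$ quantities refer to one observation. Then $q_1=\kappa_bz_b+(\kappa_{bcd}z_bz_cz_d-3\kappa_{bcc}z_b)/6$, where the standard expansions for the root of an adjusted score (McCullagh, 1987, Ch.~7; Firth, 1993) give
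$$
\kappa_a=c_p\nu_{a,b,b}-\tfrac12(\nu_{a,b,b}+\nu_{a,bb})\,,\qquad
\kappa_{abc}=-2\nu_{a,b,c}-\nu_{a,bc}-\nu_{b,ac}-\nu_{c,ab}\,.
$$
Put $\Gamma_{bc,a}=\langle e_{bc},e_a\rangle=\nu_{a,bc}+\nu_{a,b,c}/2$. Expanding $\langle e(\theta)-e(t),e_a\rangle/\rho(t,\theta)$ gives, for $a\leq p$,
$$
-F_{0a}=\frac{z_a}{|z|}\,,\qquad-F_{1a}=\frac{\Gamma_{bc,a}z_bz_c}{2|z|}-\frac{\Gamma_{bc,d}z_az_bz_cz_d}{2|z|^3}\,.
$$
For $N\sim N_p(0,I)$, the direction $u=N/|N|$ is independent of $|N|$, and $E|N|^3=(p+1)E|N|$. Also $E(u_au_b)=I_{ab}/p$ and $E(u_au_bu_cu_d)=(I_{ab}I_{cd}+I_{ac}I_{bd}+I_{ad}I_{bc})/\{p(p+2)\}$. Therefore
\begin{align*}
-\frac{p\,\beta_a}{E|N|}&=\kappa_a+\frac{\Gamma_{bb,a}}2-\frac{\kappa_{abb}+\Gamma_{bb,a}+2\Gamma_{ab,b}}{2(p+2)}\\
&=\Bigl\{c_p-\frac14+\frac1{4(p+2)}\Bigr\}\nu_{a,b,b}=0\,.
\end{align*}

By (\ref{reduce}) and (\ref{expand}), the construction (\ref{mix}) now has $\varepsilon=O(\delta^3)$. Since $\P_\theta(\check\theta\neq\tilde\theta)=O(\delta^3)$, this proves (b). For (a), note that $|\nabla\rho(t,\theta)-\nabla\rho(t',\theta)|\leq C|t-t'|/|t-\theta|$ for $t,t'\in\Theta_4$. Condition \ref{c4} gives $\P_\theta(|\tilde\theta-\theta|\leq\delta^4)=O(\delta^3)$, and $\sigma\delta\leq\delta^7$. The median bias of $\tilde\theta$ is thus $b_{k_0}+O(\delta^3)=O(\delta^3)$.

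For (c), let $H(v,\theta)=\int F_0(z+v)\phi(z;g^{-1})\,dz$, which is odd and analytic in $v$. Its $2p$ components are linearly independent on the unit ball. Otherwise, by analyticity and injectivity of Gaussian convolution, a nontrivial combination of the components of $F_0$ would vanish almost everywhere. But for $p\geq2$ the first $p$ components are linearly independent and continuous away from the origin, while each of the others jumps across its own coordinate hyperplane. So $V(\theta)=\int HH^\T w_1\,dv$ is invertible. For smooth functions $\lambda_0$ and $\lambda_1$ with values in $\R^{2p}$, take
$$
w(v,x)=(1-C_2\delta)\,w_\sigma(v)+\delta\,w_1(v)\bigl[C_2+H(v,x)^\T V(x)^{-1}\{\lambda_0(x)+\delta\lambda_1(x)\}\bigr]\,.
$$
This integrates to one because $H$ is odd. It is nonnegative for large $n$ if $C_2$ exceeds the supremum of $|H^\T V^{-1}\lambda_0|$ over $|v|\leq1$ and $x\in\Theta_3$. Expanding as before,
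$$
\bar F=\delta(\beta+\lambda_0)+\delta^2(\beta'+\lambda_1)+O(\delta^3)\,,
$$
where the smooth function $\beta'$ depends on $C_2$ and $\lambda_0$ but not on $\lambda_1$. Choose $\lambda_0=-\beta$, then $C_2$, and then $\lambda_1=-\beta'$. By (\ref{reduce}), the componentwise biases of $k_0$ are $O(\delta^3)$, and so is $\varepsilon$ in (\ref{mix}). Since also $d(k,\check\theta)\to0$, the density $k$ in (\ref{mix}) has all the required properties.

\medskip\noindent
{\it Proof of Condition \ref{c1} for independent observations}. For $\eta$ near $\theta$, write $\int f_\theta^{1/2}f_\eta^{1/2}\,d\mu=\exp\{\Lambda(\theta,\eta)\}$. The function $\Lambda$ is a sum of $n$ terms with bounded derivatives. It attains its maximum, zero, at $\eta=\theta$, so its gradient vanishes there. Hence $\int(\partial^\alpha f_\theta^{1/2})^2\,d\mu$, which is $\partial_\theta^\alpha\partial_\eta^\alpha\exp(\Lambda)$ evaluated at $\eta=\theta$, is a sum of products of at most $|\alpha|$ derivatives of $\Lambda$. It is therefore $O(n^{|\alpha|})$. Leibniz's rule for $f_\theta=f_\theta^{1/2}f_\theta^{1/2}$ and the Cauchy--Schwarz inequality give Condition \ref{c1}.

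\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Amari, S.} (1985). \textit{Differential-Geometrical Methods in Statistics}. Springer, New York.

\textsc{Benussi, D., Kosmidis, I., Salvan, A.} \& \textsc{Sartori, N.} (2026). Focused median bias reduction. arXiv:2606.28597.

\textsc{Bhattacharya, R. N.} \& \textsc{Ghosh, J. K.} (1978). On the validity of the formal Edgeworth expansion. \textit{Annals of Statistics} \textbf{6}, 434--451.

\textsc{Birnbaum, A.} (1964). Median-unbiased estimators. \textit{Bulletin of Mathematical Statistics} \textbf{11}, 25--34.

\textsc{Brown, G. W.} (1947). On small-sample estimation. \textit{Annals of Mathematical Statistics} \textbf{18}, 582--585.

\textsc{Dvoretzky, A., Wald, A.} \& \textsc{Wolfowitz, J.} (1951). Relations among certain ranges of vector measures. \textit{Pacific Journal of Mathematics} \textbf{1}, 59--74.

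\textsc{Firth, D.} (1993). Bias reduction of maximum likelihood estimates. \textit{Biometrika} \textbf{80}, 27--38.

\textsc{Haldane, J. B. S.} (1948). Note on the median of a multivariate distribution. \textit{Biometrika} \textbf{35}, 414--415.

\textsc{Hirose, M. Y.} \& \textsc{Mano, S.} (2020). Asymptotic bias reduction of maximum likelihood estimates via penalized likelihoods with differential geometry. arXiv:2011.14747.

\textsc{Kenne Pagui, E. C., Salvan, A.} \& \textsc{Sartori, N.} (2017). Median bias reduction of maximum likelihood estimates. \textit{Biometrika} \textbf{104}, 923--938.

\textsc{Koltchinskii, V. I.} (1997). M-estimation, convexity and quantiles. \textit{Annals of Statistics} \textbf{25}, 435--477.

\textsc{Konen, D.} (2022). PDE characterization of geometric distribution functions and quantiles. arXiv:2208.11551.

\textsc{Kosmidis, I.} \& \textsc{Firth, D.} (2021). Jeffreys-prior penalty, finiteness and shrinkage in binomial-response generalized linear models. \textit{Biometrika} \textbf{108}, 71--82.

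\textsc{Kosmidis, I., Kenne Pagui, E. C.} \& \textsc{Sartori, N.} (2020). Mean and median bias reduction in generalized linear models. \textit{Statistics and Computing} \textbf{30}, 43--59.

\textsc{Lee, J.} \& \textsc{Jung, S.} (2024). Huber means on Riemannian manifolds. arXiv:2407.15764.

\textsc{Lehmann, E. L.} (1951). A general concept of unbiasedness. \textit{Annals of Mathematical Statistics} \textbf{22}, 587--592.

\textsc{McCullagh, P.} (1987). \textit{Tensor Methods in Statistics}. Chapman \& Hall, London.

\textsc{Pace, L.} \& \textsc{Salvan, A.} (1999). Point estimation based on confidence intervals: exponential families. \textit{Journal of Statistical Computation and Simulation} \textbf{64}, 1--21.

\textsc{Pfanzagl, J.} (1970). On the asymptotic efficiency of median unbiased estimates. \textit{Annals of Mathematical Statistics} \textbf{41}, 1500--1509.

\textsc{Pfanzagl, J.} (1979). On optimal median unbiased estimators in the presence of nuisance parameters. \textit{Annals of Statistics} \textbf{7}, 187--193.

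\textsc{So, B. S.} (1994). A sharp Cram\'er--Rao type lower-bound for median-unbiased estimators. \textit{Journal of the Korean Statistical Society} \textbf{23}.

\textsc{Stein, E. M.} (1993). \textit{Harmonic Analysis}. Princeton University Press.

\textsc{Sung, N. K.} (1988). \textit{Cram\'er--Rao Analogues for Median-Unbiased Estimators}. PhD thesis, Iowa State University.

\textsc{Taylor, M. E.} (2011). \textit{Partial Differential Equations II}, 2nd ed. Springer, New York.

\textsc{Zieli\'nski, R.} (2003). Constructing median-unbiased estimators in one-parameter families of distributions via stochastic ordering. \textit{Applicationes Mathematicae} \textbf{30}.

\endgroup
\end{document}
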